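\documentclass{amsart}

\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\ui}{\mathrm{i}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dt}{\partial_t}
\newcommand{\E}{\mathcal{E}}
\newcommand{\qtq}[1]{\quad\text{#1}\quad}
\let\Re=\undefined
\DeclareMathOperator{\Re}{Re}
\DeclareMathOperator{\sech}{sech}

\begin{document}

\title[A short proof of the mKdV limit of Ablowitz--Ladik]{A short proof of the modified Korteweg--de Vries limit of the Ablowitz--Ladik system}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Killip, Ouyang, Visan, and Wu proved that the complex modified Korteweg--de Vries equation is a continuum limit of the Ablowitz--Ladik system for all $H^1$ initial data. We give an elementary proof of their theorem. It also yields a rate of convergence and the unconditional uniqueness of the limit.

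Besides the conservation of mass and energy, the main ingredient is one weighted $L^2$ estimate on the line. No compactness argument, Strichartz inequality, or Littlewood--Paley theory is needed.
\end{abstract}

\maketitle

\section{Introduction}

The Ablowitz--Ladik system
\begin{equation}\label{AL}\tag{AL}
\ui\dt u_n=-(u_{n-1}-2u_n+u_{n+1})\pm|u_n|^2(u_{n-1}+u_{n+1}),\qquad u:\R\times\Z\to\C,
\end{equation}
is an integrable discretization of the cubic Schr\"odinger equation \cite{AL}. The upper sign gives the defocusing model and the lower sign the focusing one; we treat both at once.

Which continuum equation emerges from \eqref{AL} depends on which frequencies are excited. Near the critical points of the dispersion relation $2-2\cos\theta$, one finds cubic Schr\"odinger equations \cite{KOVW1}. Near the inflection point $\theta=\pi/2$, Killip, Ouyang, Visan, and Wu \cite{KOVW2} showed that one finds Hirota's complex modified Korteweg--de Vries equation
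\begin{equation}\label{mKdV}\tag{mKdV}
\dt\phi+\phi'''=F(\phi),\qquad F(\phi):=\pm6|\phi|^2\phi'.
\end{equation}
Our purpose is to give a simpler proof of this second result.

Let us recall their setting. The substitution $u_n(t)=\ui^ne^{-2\ui t}\alpha_n(t)$ moves the inflection point to the origin and turns \eqref{AL} into
\begin{equation}\label{mAL}\tag{mAL}
\dt\alpha_n=-\bigl(1\mp|\alpha_n|^2\bigr)(\alpha_{n+1}-\alpha_{n-1}).
\end{equation}
Given $\phi_0\in H^1(\R)$, we take as initial data
\begin{equation}\label{data}
\alpha_n(0)=h\bigl[P_{\leq\frac\pi{2h}}\phi_0\bigr](nh),\qquad 0<h\leq h_0:=\min\Bigl\{1,\tfrac1{100\|\phi_0\|_{L^2}^2}\Bigr\}.
\end{equation}
Here $P_{\leq\frac{\pi}{2h}}$ is the usual smooth frequency cutoff: its symbol takes values in $[0,1]$, equals one for $|\xi|\leq\frac\pi{2h}$, and vanishes for $|\xi|\geq\frac\pi h$. The resulting solution is global (see Proposition~\ref{P:bounds}). It is compared with solutions of \eqref{mKdV} through its band-limited interpolant, viewed on the time scale $h^{-3}$ and in a frame moving at the group velocity:
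\begin{equation}\label{phih}
\phi^h(t,x):=h^{-1}\int_{-\pi}^{\pi}e^{\ui h^{-1}\theta(x+6h^{-2}t)}\,\widehat\alpha(3h^{-3}t,\theta)\,\tfrac{d\theta}{2\pi},
\qquad \widehat\alpha(\theta):=\sum_n\alpha_ne^{-\ui n\theta}.
\end{equation}

By a solution of \eqref{mKdV} we mean a distributional solution that lies in $C_tL^2_x\cap L^\infty_tH^1_x$ on compact time intervals. Every $\phi_0\in H^1(\R)$ launches a solution in $C(\R;H^1(\R))$; see \cite{KPV,HGKV}. The statement of the theorem presupposes this fact, and as in \cite{KOVW2}, we take it as known. We use no estimate from the well-posedness theory, and uniqueness will come out of our argument.

\begin{theorem}\label{T:main}
Let $\phi_0\in H^1(\R)$, let $\phi\in C(\R;H^1(\R))$ be the solution of \eqref{mKdV} with $\phi(0)=\phi_0$, and define $\phi^h$ by \eqref{mAL}, \eqref{data}, and \eqref{phih}. For every $T>0$ and $0\leq s<1$,
\begin{equation}\label{strong}
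\phi^h\to\phi\qtq{in}C([-T,T];H^s(\R))\qtq{as}h\to0,
\end{equation}
and whenever $t_n\to t$ and $h_n\to0$,
\begin{equation}\label{weak}
\phi^{h_n}(t_n)\rightharpoonup\phi(t)\quad\text{weakly in }H^1(\R).
\end{equation}
In fact, there is a constant $C$ depending only on $\|\phi_0\|_{H^1}$ so that
\begin{equation}\label{rate}
\|\phi^h(t)-\phi(t)\|_{H^s}\leq Ce^{C|t|}h^{\frac{1-s}4}
\end{equation}
for all $t\in\R$, $0<h\leq h_0$, and $0\leq s\leq 1$.
\end{theorem}

The assertions \eqref{strong} and \eqref{weak} constitute \cite[Theorem~1.1]{KOVW2}, and the only earlier proof we know is the one given there. The bound \eqref{rate} is a by-product of our method; we do not claim that its exponent is optimal.

Rates of convergence are known for the related KdV limit of the Fermi--Pasta--Ulam--Tsingou chain, beginning with \cite{SW} for regular data. Hong, Kwak, and Yang \cite{HKY} treated rougher data by means of local smoothing and maximal function estimates on the lattice. Combining such estimates with conservation laws, Koch and Liu \cite{KL1} obtained the rate $h^{2/5}$ in $L^2$ for the Toda lattice with $H^1$ data. Still lower regularity is reached in \cite{HJ,KL2} through multilinear estimates. By contrast, we will need no dispersive estimate for the lattice flow.

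In the original variables, Theorem~\ref{T:main} takes the following form.

\begin{corollary}\label{C:AL}
Let $\phi_0$ and $\phi$ be as above, and let $u_n(t)$ solve \eqref{AL} with $u_n(0)=\ui^n\alpha_n(0)$, where $\alpha_n(0)$ is given by \eqref{data}. Then, with $C$ depending only on $\|\phi_0\|_{H^1}$,
\[
h^{\frac12}\bigl\|h^{-1}u_n(3h^{-3}t)-\ui^ne^{-6\ui h^{-3}t}\phi(t,nh-6h^{-2}t)\bigr\|_{\ell^2_n}\leq Ce^{C|t|}h^{\frac14}\qtq{for all}t\in\R.
\]
\end{corollary}

\subsection{Outline of the proof}
The argument of \cite{KOVW2} has four parts: a uniform $H^1$ bound for $\phi^h$; precompactness, proved via equicontinuity and tightness; identification of subsequential limits, via Strichartz and paraproduct estimates on both $\R$ and $\Z$; and an unconditional uniqueness theorem for \eqref{mKdV}. We keep the first part, which is reproved in Section~\ref{S:3}. In place of the other three, we compare $\phi^h$ with $\phi$ directly, using a stability theorem for approximate solutions. Write
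\[
\E[q]:=\dt q+q'''-F(q)
\]
for the amount by which $q$ fails to solve \eqref{mKdV}.

\begin{theorem}\label{T:stab}
Let $A,T>0$ and $0\leq\eps\leq1$. Suppose that $p,q:[-T,T]\to H^3(\R)$ are Lipschitz and that for almost every $t$,
\begin{equation}\label{stab hyp}
\|p\|_{H^1},\ \|q\|_{H^1}\leq A\qtq{and}\|\E[p]\|_{H^{-1}},\ \|\E[q]\|_{H^{-1}}\leq A\eps.
\end{equation}
Then, with $C$ depending only on $A$,
\begin{equation}\label{stab}
\|p(t)-q(t)\|_{L^2}^2\leq Ce^{C|t|}\bigl(\|p(0)-q(0)\|_{L^2}^2+\eps\bigr)\qtq{for all}|t|\leq T.
\end{equation}
\end{theorem}

The $H^3$ hypothesis serves only to justify integration by parts. What matters is that $C$ depends on no spacetime norm and that the error need only be small in $H^{-1}$. In so weak a norm, consistency follows from Taylor's theorem and the Cauchy--Schwarz inequality. Indeed, we show in Section~\ref{S:5} that the truncations of $\phi^h$ and $\phi$ to frequencies $|\xi|\leq h^{-1/2}$ both satisfy \eqref{stab hyp} with $\eps=h^{1/2}$. They have the same initial data, and so Theorem~\ref{T:main} follows.

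Theorem~\ref{T:stab} is proved in Section~\ref{S:4}. The standard $L^2$ estimate for $w=p-q$ calls for control of $p'$ and $q'$ in $L^1_tL^\infty_x$, which we do not have. We estimate $\int a|w|^2\,dx$ instead, where $a(t,x)$ is a bounded increasing weight whose slope is the local mass of $p$ and $q$. Dispersion then contributes the favorable term $-3\int a'|w'|^2\,dx$. This controls $w'$ precisely where the nonlinearity is active.

This idea has several precursors. The favorable term is the smoothing effect of Kato \cite{Kato} and Kruzhkov--Faminskii \cite{KF}, which was used to prove uniqueness in \cite{KF,GT}. Weights adapted to the coefficients of a KdV-type equation appear in \cite{CKS,Akh}, and our functional has the shape of the bilinear virial quantities of \cite{PV}. Closest to our argument is \cite[Appendix~A]{KOVW2}. There, local mass and local smoothing estimates for a single solution are fed into a Strichartz inequality; here they act directly on the difference of two approximate solutions. Lastly, consistency plus stability is the classical route to error estimates, and regularizing at an intermediate frequency is a known way to extend it to rough data; see, for example, \cite{CLR,HJ}.

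\section{Preliminaries}

We write $X\lesssim Y$ if $X\leq CY$, and $X\simeq Y$ if $X\lesssim Y\lesssim X$. In Sections~\ref{S:4} and~\ref{S:5}, implicit constants may depend on the bound $A$; elsewhere they are absolute. They never depend on $h$, $t$, or $T$. Primes denote spatial derivatives. We use $\widehat f(\xi)=\int e^{-\ui x\xi}f(x)\,dx$ and $\langle f,g\rangle=\int\overline fg\,dx$, the latter also for the pairing of $H^s$ with $H^{-s}$.

Let $B_h$ denote the space of $f\in L^2(\R)$ with $\widehat f$ supported in $[-\frac\pi h,\frac\pi h]$. We will pass between sums and integrals using the sampling theorem:

\begin{lemma}\label{L:sample}
For $f,g\in B_h$ and $y\in\R$, we have $\langle f,g\rangle=h\sum_n\overline{f(y+nh)}\,g(y+nh)$.
\end{lemma}

\begin{proof}
By Fourier inversion, the numbers $hf(y+nh)$ are the Fourier coefficients of $e^{\ui y\xi}\widehat f(\xi)$ on $[-\frac\pi h,\frac\pi h]$. Now apply the Parseval and Plancherel identities.
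\end{proof}

From \eqref{phih} we see that
\begin{equation}\label{nodes}
\phi^h(t)\in B_h\qtq{and}\alpha_n(3h^{-3}t)=h\phi^h\bigl(t,x_n(t)\bigr),\qtq{where}x_n(t):=nh-6h^{-2}t.
\end{equation}
In particular, $\phi^h(0)=P_{\leq\frac\pi{2h}}\phi_0$, because both functions lie in $B_h$ and they agree on $h\Z$.

We also use that $H^1(\R)$ is an algebra that embeds in $L^\infty(\R)$, so that $\|F(f)\|_{L^2}\lesssim\|f\|_{H^1}^3$. The local form of this embedding is
\begin{equation}\label{GN}
\|f\|_{L^\infty(I)}^2\leq|I|^{-1}\|f\|_{L^2(I)}^2+2\|f\|_{L^2(I)}\|f'\|_{L^2(I)}
\end{equation}
for any bounded interval $I$. To prove it, average $|f(x)|^2\leq|f(y)|^2+2\int_I|ff'|$ over $y\in I$.

\section{Uniform Bounds in \texorpdfstring{$L^\infty_tH^1_x$}{H1}}\label{S:3}

The next proposition is contained in \cite[Section~3]{KOVW2}. We include a proof, which rests on the same two conserved quantities:
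\[
M(\alpha):=\mp\sum_n\ln\bigl(1\mp|\alpha_n|^2\bigr)\qtq{and}E(\alpha):=2M(\alpha)-2\Re\sum_n\overline{\alpha}_n\alpha_{n+1}.
\]

\begin{proposition}[Global bounds]\label{P:bounds}
The system \eqref{mAL} with data \eqref{data} has a unique solution $\alpha\in C^1(\R;\ell^2)$, and
\begin{equation}\label{A0}
A_0:=\sup_{0<h\leq h_0}\,\sup_{t\in\R}\,\|\phi^h(t)\|_{H^1}\lesssim\|\phi_0\|_{H^1}+\|\phi_0\|_{L^2}^3.
\end{equation}
\end{proposition}

\begin{proof}
The vector field in \eqref{mAL} is Lipschitz on bounded subsets of $\ell^2$. Hence there is a unique local solution, and it persists while its $\ell^2$ norm remains bounded. By Lemma~\ref{L:sample}, $\|\alpha(0)\|_{\ell^2}^2\leq h\|\phi_0\|_{L^2}^2\leq\frac1{100}$.

Consider a time interval containing zero on which $\|\alpha\|_{\ell^2}^2\leq\frac12$. There $M$ and $E$ are constant, because the following absolutely convergent sums telescope:
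\begin{align*}
\tfrac{d}{dt}M(\alpha)&=-2\Re\sum_n\overline\alpha_n(\alpha_{n+1}-\alpha_{n-1})=0,\\
\tfrac{d}{dt}\Re\sum_n\overline\alpha_n\alpha_{n+1}&=-\sum_n\bigl(1\mp|\alpha_n|^2\bigr)\bigl(|\alpha_{n+1}|^2-|\alpha_{n-1}|^2\bigr)=0.
\end{align*}
As $|{\mp\ln(1\mp r)}-r|\leq r^2$ for $0\leq r\leq\frac12$, we also have
\begin{equation}\label{M vs l2}
\bigl|M(\alpha)-\|\alpha\|_{\ell^2}^2\bigr|\leq\|\alpha\|_{\ell^\infty}^2\|\alpha\|_{\ell^2}^2\leq\tfrac12\|\alpha\|_{\ell^2}^2,
\end{equation}
and therefore
\begin{equation}\label{mass}
\|\alpha(t)\|_{\ell^2}^2\leq3\|\alpha(0)\|_{\ell^2}^2\leq3h\|\phi_0\|_{L^2}^2\leq\tfrac3{100}.
\end{equation}
By continuity, the solution is global and all of the above holds for every $t\in\R$.

Now let $X:=\|\alpha_{n+1}-\alpha_n\|_{\ell^2_n}$. Summing the increments of $|\alpha_n|^2$ gives $\|\alpha\|_{\ell^\infty}^2\leq2\|\alpha\|_{\ell^2}X$. Thus, by \eqref{M vs l2},
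\[
|E(\alpha)-X^2|=2\bigl|M(\alpha)-\|\alpha\|_{\ell^2}^2\bigr|\leq4\|\alpha\|_{\ell^2}^3X\leq\tfrac12X^2+8\|\alpha\|_{\ell^2}^6.
\]
The conservation of $E$ and \eqref{mass} now yield
\begin{equation}\label{energy}
X(t)^2\lesssim X(0)^2+h^3\|\phi_0\|_{L^2}^6.
\end{equation}
Finally, \eqref{nodes}, Lemma~\ref{L:sample}, and the fact that $|e^{\ui\theta}-1|\simeq|\theta|$ on $[-\pi,\pi]$ show that
\begin{align*}
\|\alpha(3h^{-3}t)\|_{\ell^2}^2&=h\|\phi^h(t)\|_{L^2}^2,\\
X(3h^{-3}t)^2&=h\|\phi^h(t,\cdot+h)-\phi^h(t)\|_{L^2}^2\simeq h^3\|\partial_x\phi^h(t)\|_{L^2}^2.
\end{align*}
Since $\|\phi^h(0)\|_{H^1}\leq\|\phi_0\|_{H^1}$, the bound \eqref{A0} follows from \eqref{mass} and \eqref{energy}.
\end{proof}

\section{Stability in \texorpdfstring{$C_tL^2_x$}{L2}}\label{S:4}

In this section we prove Theorem~\ref{T:stab}; the lattice plays no role. We begin with Kato's identity \cite{Kato}. Let $b(x)$ be smooth, real-valued, and bounded together with its first three derivatives. If $z(t)$ is differentiable in $H^3$ at some time, then at that time
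\begin{equation}\label{Kato}
\int b\,\dt|z|^2\,dx=\int\bigl(b'''|z|^2-3b'|z'|^2\bigr)\,dx+2\Re\langle bz,\dt z+z'''\rangle.
\end{equation}
This follows from $2\Re(\overline zz''')=(|z|^2)'''-3(|z'|^2)'$ and integration by parts. We will use \eqref{Kato} twice: first to see that our weight changes slowly, and then to estimate the difference.

\begin{proof}[Proof of Theorem~\ref{T:stab}]
The hypotheses are invariant under $(t,x)\mapsto(-t,-x)$, so it suffices to treat $t\geq0$. Let $\sigma(x):=1+\tanh x$ and define
\[
w:=p-q,\qquad a:=1+\sigma*\bigl(|p|^2+|q|^2\bigr),\qquad Y(t):=\int a(t,x)|w(t,x)|^2\,dx,
\]
where the convolution is in $x$. The map $t\mapsto a(t)\in L^\infty$ and the function $Y$ are Lipschitz. They are differentiable at every time at which $p$ and $q$ are, and so almost everywhere. We work at such a time, at which \eqref{stab hyp} also holds.

\smallskip\noindent\emph{The weight.} We claim that
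\begin{equation}\label{a bounds}
1\leq a\lesssim1,\qquad 0\leq a'\lesssim1,\qquad|a'''|\lesssim1,\qtq{and}|\dt a|\lesssim1.
\end{equation}
The first three bounds hold because $\sigma$ is positive, increasing, and bounded together with its derivatives. For the last, fix $x$ and apply \eqref{Kato} with $b=\sigma(x-\cdot)$ and $z\in\{p,q\}$:
\[
\Bigl|\int\sigma(x-y)\,\dt|z(t,y)|^2\,dy\Bigr|\lesssim\|z\|_{H^1}^2+\|z\|_{H^1}\bigl\|F(z)+\E[z]\bigr\|_{H^{-1}}\lesssim1.
\]

Next, let $I$ be an interval of unit length and set $m_I:=\bigl(\int_I|p|^2+|q|^2\,dx\bigr)^{1/2}\lesssim1$. As $\sigma'(x-y)\geq\sech^2(1)$ for $x,y\in I$,
\begin{equation}\label{slope}
m_I^2\lesssim a'(x)\qtq{for all}x\in I.
\end{equation}

\smallskip\noindent\emph{The nonlinearity.} We have the pointwise bound
\[
|F(p)-F(q)|\leq6|p|^2|w'|+6\bigl(|p|+|q|\bigr)|q'||w|.
\]
Moreover, \eqref{GN} gives $\|p\|_{L^\infty(I)}^2\lesssim m_I$ and $\|w\|_{L^\infty(I)}^2\lesssim\|w\|_{L^2(I)}\|w\|_{H^1(I)}$. Using H\"older's inequality, these two estimates, and then \eqref{slope}, we find
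\begin{align*}
\int_I|w||F(p)-F(q)|\,dx
&\lesssim\|p\|_{L^\infty(I)}^2\|w\|_{L^2(I)}\|w'\|_{L^2(I)}+m_I\|q'\|_{L^2(I)}\|w\|_{L^\infty(I)}^2\\
&\lesssim m_I\|w\|_{L^2(I)}\|w\|_{H^1(I)}\\
&\lesssim\|w\|_{L^2(I)}^2+\|w\|_{L^2(I)}\bigl\|\sqrt{a'}\,w'\bigr\|_{L^2(I)}.
\end{align*}
Summing over $I=[j,j+1]$, $j\in\Z$, and applying Cauchy--Schwarz yields
\begin{equation}\label{nonlin}
\int|w||F(p)-F(q)|\,dx\lesssim\|w\|_{L^2}^2+\|w\|_{L^2}\bigl\|\sqrt{a'}\,w'\bigr\|_{L^2}.
\end{equation}

\smallskip\noindent\emph{The difference.} Note that $\dt w+w'''=F(p)-F(q)+\E[p]-\E[q]$ and that $\|aw\|_{H^1}\lesssim1$. Applying \eqref{Kato} with $b=a(t)$ and $z=w$, followed by \eqref{a bounds}, \eqref{nonlin}, and \eqref{stab hyp}, we obtain
\begin{align*}
\tfrac{dY}{dt}+3\bigl\|\sqrt{a'}\,w'\bigr\|_{L^2}^2
&=\int(\dt a+a''')|w|^2\,dx+2\Re\langle aw,\dt w+w'''\rangle\\
&\lesssim\|w\|_{L^2}^2+\|w\|_{L^2}\bigl\|\sqrt{a'}\,w'\bigr\|_{L^2}+\eps.
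\end{align*}
By Young's inequality, the factor involving $w'$ can be absorbed into the left-hand side. Since $Y\simeq\|w\|_{L^2}^2$, we are left with $\frac{dY}{dt}\lesssim Y+\eps$ for almost every $t$. Gronwall's inequality now gives \eqref{stab}.
\end{proof}

\section{Comparison of the Flows}\label{S:5}

Fix $0<h\leq h_0$, set $N:=h^{-1/2}$, and let $\Pi$ denote the sharp Fourier cutoff to $|\xi|\leq N$. We will repeatedly use that
\begin{equation}\label{tail}
\|\Pi f\|_{H^1}\leq\|f\|_{H^1}\qtq{and}\|f-\Pi f\|_{L^2}\leq h^{\frac12}\|f\|_{H^1}.
\end{equation}
We first show that $\Pi$ turns both flows into approximate solutions of \eqref{mKdV}.

\begin{proposition}[Consistency]\label{P:consistent}
Let $f$ be either $\phi^h$ or a solution of \eqref{mKdV}, and suppose that $\|f(t)\|_{H^1}\leq A$ for $|t|\leq T$. Then $q:=\Pi f$ is a Lipschitz map from $[-T,T]$ to $H^3(\R)$, and $\|\E[q]\|_{H^{-1}}\lesssim h^{\frac12}$ for almost every $|t|\leq T$.
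\end{proposition}

\begin{proof}
Consider first $f=\phi^h$. As $\alpha\in C^1_t\ell^2$, formula \eqref{phih} shows that $f$, and hence $q$, belongs to $C^1_tH^3_x$. We introduce the operators
\[
Df(x):=\tfrac1{2h}\bigl[f(x+h)-f(x-h)\bigr]\qtq{and}L:=6h^{-2}(D-\partial_x).
\]
The symbol of $D$ is $\ui h^{-1}\sin(h\xi)$. By Taylor's theorem, the symbols of $D-\partial_x$ and $L-\partial_x^3$ are bounded in modulus by $h\xi^2$ and $h^2|\xi|^5$, respectively. Thus
\begin{equation}\label{symbols}
\|Df\|_{L^2}\lesssim1,\qquad\|Df-f'\|_{H^{-1}}\lesssim h,\qquad\|Lq-q'''\|_{H^{-1}}\lesssim h^2N^3=h^{\frac12}.
\end{equation}

Differentiating \eqref{nodes} in time and using \eqref{mAL}, we find that at the points $x_n(t)$,
\[
\dt f-6h^{-2}f'=-6h^{-2}\bigl(1\mp h^2|f|^2\bigr)Df,\qtq{that is,}\dt f+Lf=\pm6|f|^2Df.
\]
Fix $t$ and write $\langle g,k\rangle_h:=h\sum_n\overline{g(x_n(t))}\,k(x_n(t))$. Because $\dt f+Lf\in B_h$, Lemma~\ref{L:sample} gives
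\begin{equation}\label{weak form}
\langle g,\dt q+Lq\rangle=\langle g,\dt f+Lf\rangle=\pm6\bigl\langle g,|f|^2Df\bigr\rangle_h\qtq{whenever}g=\Pi g\in L^2.
\end{equation}

We must show that $|\langle g,\E[q]\rangle|\lesssim h^{1/2}$ when $\|g\|_{H^1}\leq1$. The high frequencies of $g$ see only the nonlinear term, and by \eqref{tail},
\[
|\langle g-\Pi g,\E[q]\rangle|=|\langle g-\Pi g,F(q)\rangle|\leq h^{\frac12}\|F(q)\|_{L^2}\lesssim h^{\frac12}.
\]
So we may assume that $g=\Pi g$. Then $|q|^2g$ has Fourier support in $[-3N,3N]$, and thus lies in $B_h$, because $h\leq1$. Hence $\langle g,|q|^2Df\rangle_h=\langle|q|^2g,Df\rangle$ by Lemma~\ref{L:sample}. Combining this with \eqref{weak form}, we arrive at
\[
\langle g,\E[q]\rangle=\langle g,q'''-Lq\rangle\pm6\bigl\langle|q|^2g,Df-q'\bigr\rangle\pm6\bigl\langle g,(|f|^2-|q|^2)Df\bigr\rangle_h.
\]

The first term is $O(h^{1/2})$ by \eqref{symbols}. For the other two, \eqref{tail} and \eqref{symbols} give
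\begin{align*}
\bigl|\bigl\langle|q|^2g,Df-q'\bigr\rangle\bigr|
&\leq\bigl\||q|^2g\bigr\|_{H^1}\bigl(\|Df-f'\|_{H^{-1}}+\|f-q\|_{L^2}\bigr)\lesssim h^{\frac12},\\
\bigl|\bigl\langle g,(|f|^2-|q|^2)Df\bigr\rangle_h\bigr|
&\leq\|g\|_{L^\infty}\bigl(\|f\|_{L^\infty}+\|q\|_{L^\infty}\bigr)\|f-q\|_{L^2}\|Df\|_{L^2}\lesssim h^{\frac12}.
\end{align*}
In the last line, we used Cauchy--Schwarz in the sum and then applied Lemma~\ref{L:sample} to $f-q$ and $Df$, which lie in $B_h$. This settles the case $f=\phi^h$.

Now let $f$ solve \eqref{mKdV}. Then $\dt f\in L^\infty_tH^{-2}_x$, so $q$ is Lipschitz with values in $H^3$. Replace $D$, $L$, and $\langle\cdot,\cdot\rangle_h$ by $\partial_x$, $\partial_x^3$, and $\langle\cdot,\cdot\rangle$. Then \eqref{symbols} is trivial, and \eqref{weak form} holds for almost every $t$ by the equation itself. The last two paragraphs now apply unchanged, with no need for Lemma~\ref{L:sample}.
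\end{proof}

It remains to put the pieces together.

\begin{proof}[Proof of Theorem~\ref{T:main}]
Fix $T>0$ and let $\phi$ be any solution of \eqref{mKdV} on $[-T,T]$ with $\phi(0)=\phi_0$. With $A_0$ as in \eqref{A0}, choose $A\geq A_0$ so that $\|\phi(t)\|_{H^1}\leq A$ for $|t|\leq T$.

By Proposition~\ref{P:consistent}, the functions $p=\Pi\phi^h$ and $q=\Pi\phi$ satisfy the hypotheses of Theorem~\ref{T:stab}, with $\eps=h^{1/2}$ and with $A$ replaced by a larger constant depending only on $A$. As $N\leq\frac\pi{2h}$, we have $p(0)=\Pi P_{\leq\frac\pi{2h}}\phi_0=\Pi\phi_0=q(0)$. Thus \eqref{tail} and \eqref{stab} yield
\begin{equation}\label{L2 rate}
\|\phi^h(t)-\phi(t)\|_{L^2}\leq\|p(t)-q(t)\|_{L^2}+2Ah^{\frac12}\leq Ce^{C|t|}h^{\frac14}\qtq{for}|t|\leq T,
\end{equation}
where $C$ depends only on $A$. Since $\phi^h$ is determined by $\phi_0$, this shows in passing that there is at most one solution with these data. This is the unconditional uniqueness assertion of \cite[Theorem~1.3]{KOVW2}.

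Sending $h\to0$ in \eqref{L2 rate} and using \eqref{A0}, we see that $\|\phi(t)\|_{H^1}\leq A_0$. We may therefore choose $A$, and hence $C$, depending only on $\|\phi_0\|_{H^1}$ and not on $T$. The inequality $\|f\|_{H^s}\leq\|f\|_{L^2}^{1-s}\|f\|_{H^1}^s$ now gives \eqref{rate}, and with it \eqref{strong}.

Finally, suppose that $t_n\to t$ and $h_n\to0$. By \eqref{L2 rate} and the continuity of $\phi$, the sequence $\phi^{h_n}(t_n)$ converges to $\phi(t)$ in $L^2$. It is bounded in $H^1$, and $L^2$ is dense in $H^{-1}$, so \eqref{weak} follows.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{C:AL}]
Let $f=\phi^h(t)-\phi(t)$. By \eqref{nodes}, the square of the quantity to be estimated is $h\sum_n|f(x_n(t))|^2$. Applying \eqref{GN} on each interval $[x_n(t),x_{n+1}(t)]$ and summing, we bound this by $\|f\|_{L^2}^2+2h\|f\|_{L^2}\|f'\|_{L^2}$. The claim now follows from \eqref{rate}.
\end{proof}

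\end{document}
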